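# Γ-convergence of heterogeneous phase-field fracture energies in linearised elasticity, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach, Marziani and Zeppieri proved that heterogeneous Ambrosio–Tortorelli functionals which control the full gradient Γ-converge to a brittle energy whose bulk and surface densities decouple. We prove the same for functionals which control only the symmetric gradient, in every dimension and for all growth exponents $p,q>1$. The main tool is a new logarithmic Korn inequality in $GSBD^p$, which replaces the coarea formula. It also gives the bulk–surface decoupling for heterogeneous Griffith energies in every dimension, previously known for general sequences only for $n=2$, $p\ge2$.

## 1. Results

### 1.1 Setting

Let $n\ge2$ and $p,q\in(1,\infty)$. Write $\mathcal H=\mathcal H^{n-1}$, and let $\mathcal A$ be the family of bounded open Lipschitz subsets of $\mathbb R^n$. For the function spaces see [AFP, DM]. We treat two cases together.

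* **(E)** $m=n$, $\mathcal Eu=e(u)=\frac12(\nabla u+\nabla u^T)$, $\mathbb M=\mathbb R^{n\times n}_{\rm sym}$, and $X(A)=GSBD^p(A)$.
* **(G)** $m\ge1$, $\mathcal Eu=\nabla u$, $\mathbb M=\mathbb R^{m\times n}$, and $X(A)=GSBV^p(A;\mathbb R^m)$.

Let $f_k:\mathbb R^n\times\mathbb M\to[0,\infty)$ and $g_k:\mathbb R^n\times\mathbb R\times\mathbb R^n\to[0,\infty)$ be Borel functions. We assume, with constants $c_1,c_2>0$,
$$c_1|\xi|^p\le f_k(x,\xi)\le c_2|\xi|^p,\qquad |f_k(x,\xi)-f_k(x,\xi')|\le c_2(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|.\tag{1}$$
The $g_k$ satisfy the hypotheses of [BMZ] with exponent $q$:

* $c_1(|1-v|^q+|w|^q)\le g_k(x,v,w)\le c_2(|1-v|^q+|w|^q)$;
* $|g_k(x,v,w)-g_k(x,v',w')|\le c_2(1+|v|+|v'|)^{q-1}|v-v'|+c_2(1+|w|+|w'|)^{q-1}|w-w'|$;
* $g_k(x,\cdot,w)$ decreases on $(-\infty,1)$ and increases on $[1,\infty)$, and $g_k(x,v,0)\le g_k(x,v,w)$.

Let $\psi:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\psi(1)=1$ and $\psi^{-1}(0)=\{0\}$. Let $\varepsilon_k\downarrow0$, and let $0\le\sigma_k=o(\varepsilon_k^{p-1})$ be a residual stiffness. For $u\in W^{1,p}(A;\mathbb R^m)$ and $v\in W^{1,q}(A;[0,1])$ put
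$$S_k(v,A)=\frac1{\varepsilon_k}\int_Ag_k(x,v,\varepsilon_k\nabla v)\,dx,\qquad F_k(u,v,A)=\int_A(\psi(v)+\sigma_k)f_k(x,\mathcal Eu)\,dx+S_k(v,A).$$
Set $F_k=+\infty$ on all other pairs of measurable functions.

We use the cubes $Q_\rho(x)$ and $Q^\nu_\rho(x)$ of [BMZ], with centre $x$ and side $\rho$; the second has two faces normal to $\nu$. The bulk cell problem is
$$\mathbf m^b_k(\xi,Q)=\inf\Big\{\int_Qf_k(y,\xi+\mathcal Ez)\,dy:\ z\in W^{1,p}_0(Q;\mathbb R^m)\Big\}.$$
The surface cell problem $\mathbf m_k^s(x,\nu,\rho)$ is the infimum of $S_k(v,Q^\nu_\rho(x))$ over those $v$ for which there is a scalar $w\in W^{1,q}(Q_\rho^\nu(x))$ such that:

* $v\nabla w=0$ a.e.;
* $(w,v)=(\chi_{\{(y-x)\cdot\nu>0\}},1)$ near $\partial Q^\nu_\rho(x)$ in the region $|(y-x)\cdot\nu|>\varepsilon_k$.

**Condition (H)** is that
$$f_\infty(x,\xi):=\limsup_{\rho\to0}\limsup_{k\to\infty}\frac{\mathbf m^b_k(\xi,Q_\rho(x))}{\rho^n}=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\mathbf m^b_k(\xi,Q_\rho(x))}{\rho^n}\tag{2}$$
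for a.e. $x$ and all $\xi$, and that
$$g_\infty(x,\nu):=\limsup_{\rho\to0}\limsup_{k\to\infty}\frac{\mathbf m^s_k(x,\nu,\rho)}{\rho^{n-1}}=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\mathbf m^s_k(x,\nu,\rho)}{\rho^{n-1}}\tag{3}$$
for all $x,\nu$. Subsequences inherit (H), with the same $g_\infty$ and, for a.e. $x$, the same $f_\infty$.

### 1.2 Previous results

The main theorem of [BMZ] identifies the Γ-limit of $F_k$ in case (G) with $q=p$ and $\sigma_k=0$. Remark 7.5 there indicates how to treat $q\le p$. Later work covers periodic media with different scales [BEMZ] and linear growth [CFZ], again with the full gradient.

For the symmetric gradient, the homogeneous Ambrosio–Tortorelli approximation is proved in [CC1], and heterogeneous non-local approximations are studied in [MS]. The strongest decoupling result I know is due to Friedrich, Perugini and Solombrino [FPS, Theorem 2.4], for sharp-interface energies. They identify the bulk density in every dimension. They identify the surface density only if $n=2$ and $p\ge2$, or if the surface integrand does not depend on $k$. As they explain, the obstacle is the lack of a coarea formula. Their substitute rests on a piecewise Korn inequality [F] that is available only in the plane.

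### 1.3 New results

**Theorem 1.** In both cases (E) and (G), for all $n\ge2$ and $p,q>1$, condition (H) holds along a subsequence. If (H) holds, then for every $A\in\mathcal A$ the functionals $F_k(\cdot,\cdot,A)$ Γ-converge, with respect to convergence in measure, to
$$F(u,v,A)=\int_Af_\infty(x,\mathcal Eu)\,dx+\int_{J_u}g_\infty(x,\nu_u)\,d\mathcal H$$
if $u\in X(A)$ and $v=1$ a.e., and to $+\infty$ otherwise.

Theorem 1 contains [BMZ, Theorem 3.1], which is one of the inputs of our proof. The main new content is case (E). There the effective toughness is that of the scalar problem. It depends neither on the elastic moduli nor on the size or direction of the crack opening.

The key is the following inequality.

**Theorem 2 (logarithmic Korn inequality).** For all $\Omega\in\mathcal A$, $u\in GSBD^p(\Omega)$ and $\delta>0$,
$$\int_\Omega\frac{|\nabla u|}{\delta+|u|}\,dx\le C(n,p)\Big(\mathcal H(J_u\cup\partial\Omega)+\frac{|\Omega|^{1-1/p}}{\delta}\,\|e(u)\|_{L^p(\Omega)}\Big).\tag{4}$$

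Friedrich's embedding $GSBD^2\subset GBV$ [F] bounds the contribution of each shell $\{2^j\delta<|u|<2^{j+1}\delta\}$ to this integral. Theorem 2 bounds the sum over all shells. This produces a level set of $|u|$ whose boundary lies almost entirely in $J_u$.

Theorem 2 also removes the restrictions in [FPS].

**Theorem 3.** Let $n\ge2$, $p>1$ and $0<\alpha\le\beta$.

* Let $f_k$ be Carathéodory functions on $\mathbb R^n\times\mathbb R^{n\times n}_{\rm sym}$ with $\alpha|\xi|^p\le f_k\le\beta(1+|\xi|^p)$, satisfying (2).
* Let $h_k:\mathbb R^n\times\mathbb S^{n-1}\to[\alpha,\beta]$, $k\in\mathbb N\cup\{\infty\}$, be Borel and even in $\nu$. Suppose that, for every $U\in\mathcal A$, the perimeters $E\mapsto\int_{U\cap\partial^*E}h_k(x,\nu_E)\,d\mathcal H$ Γ-converge in $L^1(U)$ to the perimeter with density $h_\infty$.

Then, for every $A\in\mathcal A$, the functionals
$$\int_Af_k(x,e(u))\,dx+\int_{J_u}h_k(x,\nu_u)\,d\mathcal H$$
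on $GSBD^p(A)$ Γ-converge in measure to the functional with densities $f_\infty$ and $h_\infty$.

Both convergence hypotheses always hold along a subsequence [AB, FPS].

**Corollary 4 (stochastic homogenisation).** Let $f(\omega,x,\xi)$ and $g(\omega,x,v,w)$ be jointly measurable and stationary under a probability-preserving action of $\mathbb Z^n$. Assume they satisfy the hypotheses on the integrands in §1.1, uniformly in $\omega$. Let $f_k=f(\omega,x/\delta_k,\xi)$ with any $\delta_k\downarrow0$, and $g_k=g(\omega,x/\varepsilon_k,v,w)$.

Then, almost surely, the whole sequence $F_k$ Γ-converges as in Theorem 1, with $f_\infty$ and $g_\infty$ independent of $x$. They are deterministic if the action is ergodic.

## 2. Preliminaries

### 2.1 The limit densities

By [BMZ, Theorem 3.1 and Proposition 4.5], used with exponent $q$, (3) holds along a subsequence, and $g_\infty$ is Borel, bounded and even in $\nu$. In case (G), (2) holds along a subsequence and $f_\infty$ is Borel [BMZ, Theorem 3.1 and Proposition 4.1].

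By comparison with $z=0$ and Korn's inequality in $W_0^{1,p}$, the infimum defining $\mathbf m_k^b$ may be restricted to
$$\int_Q|\nabla z|^p\le C|\xi|^p|Q|.\tag{5}$$
Hölder's inequality then shows that $f_\infty$ satisfies the upper bound and the Lipschitz bound in (1), with another constant.

In case (E), let $\mathbf m_k^{b,\tau}$ be the cell problem of type (G) for the integrand $f_k(x,\xi^{\rm sym})+\tau|\xi|^p$. By (5), for symmetric $\xi$,
$$\mathbf m_k^b(\xi,Q)\le\mathbf m_k^{b,\tau}(\xi,Q)\le\mathbf m_k^b(\xi,Q)+C\tau|\xi|^p|Q|.\tag{6}$$
Taking $\tau=1/j$ and a diagonal subsequence gives (2) and Borel measurability in case (E) as well. This proves the first assertion of Theorem 1. From now on we assume (H).

### 2.2 Quoted results

**(A) Korn's inequality outside a small set** [CCS, Theorem 1.1]. Functions in $GSBD^p$ have an approximate gradient a.e. Let $Q$ be a cube of side $r$ and $u\in GSBD^p(Q)$. There are a set $\omega_Q\subset Q$ and an affine map $a_Q$ with skew gradient $A_Q$ such that
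$$|\omega_Q|\le Cr\,\mathcal H(J_u\cap Q),\qquad\int_{Q\setminus\omega_Q}r^{-p}|u-a_Q|^p+|\nabla u-A_Q|^p\le C\int_Q|e(u)|^p.$$
The volume bound follows from their bound $\mathcal H(\partial^*\omega_Q)\le C\mathcal H(J_u\cap Q)$, the isoperimetric inequality, and $|\omega_Q|\le r^n$.

**(B) Slicing** [DM, Theorems 8.1 and 9.1]. Let $u\in GSBD^p$ and $\xi\in\mathbb S^{n-1}$. On a.e. line parallel to $\xi$, the function $u\cdot\xi$ is in $SBV_{\rm loc}$, jumps only on $J_u$, and has derivative $e(u)\xi\cdot\xi$. Hence, for a.e. $(x,y)$ with $[x,y]\cap J_u=\emptyset$,
$$|(u(x)-u(y))\cdot(x-y)|\le|x-y|\int_{[x,y]}|e(u)|\,d\mathcal H^1.\tag{7}$$

**(C) Density.** For $u\in X(A)$ there are $u_j\in SBV^p(A;\mathbb R^m)\cap L^\infty$ with $u_j\to u$ in measure, $\mathcal Eu_j\to\mathcal Eu$ in $L^p$, and $\mathcal H(J_{u_j}\setminus J_u)\to0$. In case (E) this is [CC1, Theorem 1.1]. In case (G), truncate the components.

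**(D) Closure and bulk lower bound.** Let $u_k\in X(A)$ converge in measure to $u$, with $\int_A|\mathcal Eu_k|^p+\mathcal H(J_{u_k})$ bounded. Then $u\in X(A)$ [AFP, CC2], and
$$\int_Af_\infty(x,\mathcal Eu)\le\liminf_k\int_Af_k(x,\mathcal Eu_k).$$
Indeed, for every $\alpha>0$, any subsequential Γ-limit of $\int f_k(x,\mathcal Eu)+\alpha\mathcal H(J_u)$ is an integral functional with bulk density $f_\infty$. This is [FPS, Theorems 2.1 and 2.4(i)] in case (E), and [CDSZ, Theorems 3.5 and 5.2] in case (G). Now let $\alpha\to0$.

**(P) Polyhedral approximation.** Let $u\in SBV^p(A;\mathbb R^m)\cap L^\infty$. There are finite unions $\Sigma_j$ of closed $(n-1)$-simplices and uniformly bounded $u_j\in W^{1,\infty}(A\setminus\Sigma_j)$ with $u_j\to u$ in $L^1$, $\nabla u_j\to\nabla u$ in $L^p$, and $\limsup_j\mathcal H(\Sigma_j\cap\overline A)\le\mathcal H(J_u)$. This is [CT, Theorem 3.1], applied after extending $u$ across $\partial A$ by reflection.

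**(S) The scalar theorem** [BMZ, Corollary 3.3]. For $U\in\mathcal A$, the scalar functionals $\int_Uv^2|\nabla w|^q+S_k(v,U)$ Γ-converge in measure. The limit is $\int_U|\nabla w|^q+\int_{J_w}g_\infty(x,\nu_w)\,d\mathcal H$ on $GSBV^q(U)\times\{1\}$, and $+\infty$ elsewhere.

## 3. The logarithmic Korn inequality

We prove a good-$\lambda$ inequality, in the sense of Burkholder and Gundy. The idea is as follows. A point where $|\nabla u|/(1+|u|)$ is large lies near the axis of a fast infinitesimal rotation. Either this point is enclosed by cracks, or it sees a much larger region which shares the rotation. The first alternative is paid for by $\mathcal H(J_u)$. The second is rare because the axis has codimension at least two. The use of uncracked segments to transmit rigidity is in the spirit of [CCF].

### Proof of Theorem 2

In this proof matrices carry the operator norm. Extend $u$ by zero. The extension is locally in $GSBD^p$, and its jump set lies in $J:=J_u\cup\partial\Omega$. Put
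$$H=\mathcal H(J),\qquad W=\int|e(u)|^p,\qquad\phi=\frac{|\nabla u|}{1+|u|},\qquad D(\lambda)=|\{\phi>\lambda\}|\le|\Omega|.$$
It suffices to prove
$$\int\phi\le C(n,p)\,(|\Omega|+H+W).\tag{8}$$
Indeed, applying (8) to $u(\ell\,\cdot)/\delta$ bounds the left side of (4) by $C(|\Omega|/\ell+H+\ell^{p-1}\delta^{-p}W)$. Optimising in $\ell>0$ gives (4).

Fix $s>0$ with $p(1-2s)>1$. Let $N\ge6$ be a constant to be chosen. For $\lambda\ge1$ set
$$\theta=\frac{\lambda^{-s}}{\sqrt n},\qquad r=\frac\theta\lambda,\qquad R=\frac N\lambda,\qquad\epsilon=\frac{\theta^2}{N^5}.$$
The constants $C$ below do not depend on $N$ or $\lambda$.

**Step 1: points enclosed by cracks.** Let $L(x,\xi)\in(0,\infty]$ be the length of the component of $(x+\mathbb R\xi)\setminus J$ containing $x$. On a line meeting $J$ in finitely many points, each bounded component contributes $1$ to the integral of $1/L$. So this integral is at most the number of those points. Integrating over parallel lines gives $\int_{\mathbb R^n}L(x,\xi)^{-1}dx\le H$.

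Let $G(x)$ be the average of $1/L(x,\xi)$ over $\xi\in\mathbb S^{n-1}$. Then
$$\int G\le H.\tag{9}$$
Suppose $G(x)\le1/(4R)$. Then $L(x,\xi)>2R$ for at least half of the directions. For each of these, one of the two segments $[x,x\pm R\xi]$ misses $J$. Therefore
$$|\{y\in B_R(x):[x,y]\cap J=\emptyset\}|\ge\tfrac14|B_R|.\tag{10}$$

**Step 2: good pairs.** Tile $\mathbb R^n$ by cubes of side $r$. Their diameter is at most $1/\lambda\le R$. Apply (A) in each cube. Let $Z$ be the set of points $x$ at which one of the inequalities
$$|u(x)-a_Q(x)|\le\epsilon,\qquad|\nabla u(x)-A_Q|\le\lambda/8$$
fails, where $Q$ is the cube containing $x$. By (A) and Chebyshev's inequality,
$$|Z|\le CrH+C(R/\epsilon)^pW.\tag{11}$$

Let $V=\{\phi>\lambda,\ G\le1/(4R)\}\setminus Z$. Let $P$ be the set of pairs $(x,y)$ with
$$x\in V,\quad y\notin Z,\quad|x-y|<R,\quad[x,y]\cap J=\emptyset,\quad\int_{[x,y]}|e(u)|\le\epsilon.$$
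For each $h\in B_R$, Jensen's inequality gives $\int\big(\int_{[x,x+h]}|e(u)|\big)^pdx\le R^pW$. Together with (10) this yields
$$\tfrac14|V|\,|B_R|\le|P|+|B_R|\big(|Z|+(R/\epsilon)^pW\big).\tag{12}$$

Call a pair of cubes $(Q,Q')$ *matched* if $\sup_Q|a_Q-a_{Q'}|\le\theta/16$. Since $Q$ contains a ball of radius $r/2$, this implies $|A_Q-A_{Q'}|\le\lambda/8$. Write $P=P_1\cup P_2$, where $P_1$ consists of the pairs of points whose cubes are matched and $P_2$ is the rest.

**Step 3: matched cubes.** Let $(Q,Q')$ be matched, $x\in V\cap Q$, $y\in Q'\setminus Z$ and $|x-y|\le R$. Then
$$|A_{Q'}|\ge|\nabla u(x)|-\tfrac\lambda4>\lambda\big(\tfrac34+|u(x)|\big)\ge\lambda\big(\tfrac12+|a_{Q'}(x)|\big).\tag{13}$$
It follows that $|\nabla u(y)|\ge|A_{Q'}|-\lambda/8\ge\frac34|A_{Q'}|$ and
$$1+|u(y)|\le1+\epsilon+|a_{Q'}(x)|+R|A_{Q'}|<(N+3)|A_{Q'}|/\lambda.$$
Since $N\ge6$, we get
$$\phi(y)>\frac\lambda{2N}.\tag{14}$$

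Now fix $y$, and hence $Q'$. By (13), $A_{Q'}\ne0$ and $x$ lies in the set $\{|a_{Q'}|<|A_{Q'}|/\lambda\}$. Because $A_{Q'}$ is skew, there is a two-dimensional subspace on which $|A_{Q'}h|=|A_{Q'}||h|$. Every section of that set parallel to this subspace has diameter at most $2/\lambda$. So its intersection with $B_R(y)$ has measure at most $CR^{n-2}\lambda^{-2}=CN^{-2}R^n$. Therefore
$$|P_1|\le CN^{-2}R^n\,D\big(\tfrac\lambda{2N}\big).\tag{15}$$

**Step 4: unmatched cubes.** Let $(Q,Q')$ be unmatched and put $b=a_Q-a_{Q'}$. Since $A_{Q'}$ is skew, (7) gives
$$|b(x)\cdot(x-y)|=|(a_Q(x)-a_{Q'}(y))\cdot(x-y)|\le3\epsilon R\quad\text{for a.e. }(x,y)\in P\cap(Q\times Q').$$

For $t>0$ we have $|\{x\in Q:|b(x)|\le t\}|\le Ct|Q|/\sup_Q|b|$. This is trivial if the set is empty or if $\sup_Q|b|\le2t$. Otherwise $|\nabla b|\ge\sup_Q|b|/(2\sqrt n\,r)$, and the set lies in a slab of width $2t/|\nabla b|$.

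If instead $|b(x)|>t$, then $y$ is confined to a slab of width $6\epsilon R/t$. Since $\sup_Q|b|>\theta/16$, the choice $t=\theta N^{-2}$ gives
$$|P\cap(Q\times Q')|\le C\Big(\frac t\theta+\frac{\epsilon R}{tr}\Big)|Q||Q'|\le CN^{-2}|Q||Q'|.$$

For fixed $Q$, the relevant cubes $Q'$ have total volume at most $CR^n$. Only cubes $Q$ that meet $V$ occur. For such a cube, (14) applied to the matched pair $(Q,Q)$ shows that $Q\setminus Z\subset\{\phi>\lambda/(2N)\}$. Hence
$$|P_2|\le CN^{-2}R^n\Big(D\big(\tfrac\lambda{2N}\big)+|Z|\Big).\tag{16}$$

**Step 5: conclusion.** We have $D(\lambda)\le|V|+|Z|+|\{G>\lambda/(4N)\}|$ and $R/\epsilon=nN^6\lambda^{2s-1}$. So (11), (12), (15) and (16) give, for $\lambda\ge1$,
$$D(\lambda)\le\frac{C_0}{N^2}D\Big(\frac\lambda{2N}\Big)+\Big|\Big\{G>\frac\lambda{4N}\Big\}\Big|+C\lambda^{-1-s}H+CN^{6p}\lambda^{-p(1-2s)}W.$$
For $\Lambda>1$, the integral $I_\Lambda=\int_0^\Lambda D(\lambda)\,d\lambda$ is finite. Integrating and using (9),
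$$I_\Lambda\le|\Omega|+\frac{2C_0}NI_\Lambda+(4N+C)H+CN^{6p}W.$$
Take $N=\max\{6,4C_0\}$, absorb the term $I_\Lambda/2$, and let $\Lambda\to\infty$. This proves (8). ∎

**Corollary 5 (coarea inequality).** In both cases (E) and (G), let $\Omega\in\mathcal A$, $u\in X(\Omega)$ and $0<\delta<b$. Then $\{|u|>t\}$ has finite perimeter in $\Omega$ for a.e. $t\in(\delta,b)$, and
$$\int_\delta^b\mathcal H\big(\Omega\cap\partial^*\{|u|>t\}\setminus J_u\big)\frac{dt}t\le C\,\mathcal R(u),\qquad\mathcal R(u):=\mathcal H(J_u\cup\partial\Omega)+\frac{|\Omega|^{1-1/p}}\delta\|\mathcal Eu\|_{L^p}.$$

*Proof.* Let $w=\log\min\{\max\{|u|,\delta\},b\}$. Define $w_j$ in the same way from the approximations $u_j$ in (C). Then $w_j\in SBV$, $w_j\to w$ in $L^1$, and $|\nabla w_j|\le2|\nabla u_j|/(\delta+|u_j|)$.

Use Theorem 2 in case (E) and Hölder's inequality in case (G). For every compact $K\subset J_u$ we obtain
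$$|Dw_j|(\Omega\setminus K)\le C\mathcal R(u_j)+\log(b/\delta)\,\mathcal H(J_{u_j}\setminus K).$$
Taking $K=\emptyset$ shows that $w\in BV(\Omega)$. By lower semicontinuity,
$$|Dw|(\Omega\setminus K)\le C\mathcal R(u)+\log(b/\delta)\,\mathcal H(J_u\setminus K).$$
Letting $K$ exhaust $J_u$ gives $|Dw|(\Omega\setminus J_u)\le C\mathcal R(u)$. The $BV$ coarea formula for $w$ on this Borel set concludes the proof. ∎

## 4. Closing small gaps in a diffuse crack

Corollary 5 will give sets whose boundary lies almost entirely where the phase field is small. The next lemma turns such a set into an exact barrier. Sobolev functions are identified with their precise representatives.

**Lemma 6.** For every $\gamma\in(0,1)$ there are $\eta\in(0,\frac14)$ and $C_\gamma$, depending only on $\gamma,n,q,c_1,c_2$, with the following property.

Let $U'\Subset U$ be bounded open sets. Let $v_k\in W^{1,q}(U;[0,1])$ have $S_k(v_k,U)$ bounded. Let $E_k$ be sets of finite perimeter in $U$ with $\chi_{E_k}\to\chi_E$ in measure, and suppose that
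$$\tau_k:=\mathcal H\big(U\cap\partial^*E_k\cap\{v_k>\eta\}\big)$$
is bounded. Then for large $k$ there are Lipschitz functions $\tilde v_k,\tilde w_k:U'\to[0,1]$ such that $\tilde w_k\to\chi_E$ in measure and
$$\tilde v_k\nabla\tilde w_k=0,\qquad|\nabla\tilde w_k|\le C_\gamma/\varepsilon_k,\qquad S_k(\tilde v_k,U')\le(1+\gamma)S_k(v_k,U)+C_\gamma\tau_k.$$

*Proof.* We give the phase field a sign and apply the Lipschitz truncation of Acerbi and Fusco, which was used in $SBV$ by Ambrosio. Write $\varepsilon=\varepsilon_k$ and $S=S_k(v_k,U)$.

*Step 1.* This is a variant of [BMZ, Lemma 7.3]. Let $T:[0,1]\to[0,1]$ be continuous, zero on $[0,\eta]$, affine on $[\eta,\frac12]$, and the identity on $[\frac12,1]$. We claim that, for every phase field $v$ on an open set $O$,
$$S_k(T(v),O)\le(1+C\eta)S_k(v,O).\tag{17}$$
Where $v\ge\frac12$, nothing changes. Where $v\le\eta$,
$$g_k(x,0,0)\le g_k(x,v,0)+C\eta\le g_k(x,v,\varepsilon\nabla v)+C\eta.$$
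Where $\eta<v<\frac12$, we have $|T(v)-v|\le\eta$ and $|T'(v)-1|\le4\eta$, so the integrand grows by at most $C\eta(1+|\varepsilon\nabla v|^q)$. Finally, $1+|\varepsilon\nabla v|^q\le Cg_k(x,v,\varepsilon\nabla v)$ on $\{v<\frac12\}$. This proves (17).

*Step 2.* Let $z=T(v_k)(2\chi_{E_k}-1)$. By the product rule, $z\in SBV(U)$, with
$$|D^sz|(U)\le2\tau_k,\qquad\varepsilon^{q-1}\int_U|\nabla z|^q\le CS.$$
For $\Lambda>1$, Fubini's theorem gives
$$\int_1^\Lambda\Big(\lambda^{q-1}\int_{\{\varepsilon|\nabla z|>\lambda\}}|\nabla z|\Big)\frac{d\lambda}\lambda\le CS.$$
Choose $\lambda\in[1,\Lambda]$ for which the bracket is at most $CS/\log\Lambda$.

Let $\mathcal M$ be the maximal function of the measure $|Dz|$ on $U$, and let $B=\{x\in U':\mathcal M(x)>2\lambda/\varepsilon\}$. The part of $|Dz|$ with density at most $\lambda/\varepsilon$ contributes at most $\lambda/\varepsilon$ to $\mathcal M$. The weak $(1,1)$ inequality for the remaining part gives
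$$\frac{\lambda^q|B|}\varepsilon\le C\lambda^{q-1}\Big(\int_{\{\varepsilon|\nabla z|>\lambda\}}|\nabla z|+\tau_k\Big)\le\frac{CS}{\log\Lambda}+C\Lambda^{q-1}\tau_k.\tag{18}$$

Let $x,y\in U'$ be Lebesgue points of $z$, and let $k$ be large. If $|x-y|<\varepsilon$, the standard maximal estimate gives $|z(x)-z(y)|\le C|x-y|(\mathcal M(x)+\mathcal M(y))$. Otherwise $|z(x)-z(y)|\le2\le2|x-y|/\varepsilon$. Hence there is a $C\lambda/\varepsilon$-Lipschitz function $\tilde z:U'\to[-1,1]$ equal to $z$ a.e. outside $B$. Since $|\tilde z|=T(v_k)$ a.e. outside $B$,
$$S_k(|\tilde z|,U')\le S_k(T(v_k),U)+C\lambda^q|B|/\varepsilon.\tag{19}$$

*Step 3.* Put $\tilde v_k=T(|\tilde z|)$ and $\tilde w_k=\min\{1,\tilde z^+/\eta\}$. Then $\tilde v_k\nabla\tilde w_k=0$ and $|\nabla\tilde w_k|\le C\Lambda/(\eta\varepsilon)$. The energy bound follows from (17)–(19), once $\eta$ is small and $\Lambda$ is large in terms of $\gamma$. Finally, $\tilde w_k=\chi_{E_k}$ outside $B\cup\{v_k<\frac12\}$, a set of measure $O(\varepsilon_k)$. ∎

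## 5. Proof of Theorem 1: the lower bound

Let $(u_k,v_k)\to(u,v)$ in measure in $A$. Passing to a subsequence, we may assume that $F_k(u_k,v_k,A)$ is bounded and converges to its lower limit. Then $v_k\to1$ in $L^q$, so $v=1$. We may also assume that the measures $S_k(v_k,\cdot)$ and $F_k(u_k,v_k,\cdot)$ converge weakly* in $A$ to finite measures $\mu$ and $\Theta$.

**Step 1: removing the damaged zone.** Let $U\in\mathcal A$ with $U\subset A$, and let $0<t'<t''<1$. Young's inequality gives $\int_U(1-v_k)^{q-1}|\nabla v_k|\le CS_k(v_k,U)$. By the coarea formula there is $t_k\in(t',t'')$ such that $\{v_k>t_k\}$ has perimeter at most $C(t',t'')S_k(v_k,U)$ in $U$.

The functions $\hat u_k=u_k\chi_{\{v_k>t_k\}}$ belong to $X(U)$ and converge to $u$ in measure. They satisfy
$$\int_U|\mathcal E\hat u_k|^p+\mathcal H(J_{\hat u_k})\le C(t',t'')F_k(u_k,v_k,U),\qquad v_k=t_k\ \ \mathcal H\text{-a.e. on }J_{\hat u_k}.\tag{20}$$

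Take $U=A$ and apply (D), recalling that $f_k(x,0)=0$. We get $u\in X(A)$ and
$$\liminf_k\int_A\psi(v_k)f_k(x,\mathcal Eu_k)\ge\psi(t')\int_Af_\infty(x,\mathcal Eu).$$
Letting $t'\to1$ gives the bulk lower bound.

**Step 2: the surface term.** Since $\liminf_kS_k(v_k,A)\ge\mu(A)$, it remains to show that
$$\ell(x_0):=\lim_{\rho\to0}\frac{\mu(\overline B_\rho(x_0))}{\omega_{n-1}\rho^{n-1}}\ge g_\infty(x_0,\nu_u(x_0))\quad\text{for }\mathcal H\text{-a.e. }x_0\in J_u.\tag{21}$$
Here $\omega_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$, and $\ell$ is the density of $\mu$ with respect to $\mathcal H|_{J_u}$.

By standard differentiation results [AFP, Chapter 2], $\mathcal H$-a.e. $x_0\in J_u$ has the following properties:

* the limit $\ell(x_0)$ exists, and $J_u$ has $(n-1)$-density one at $x_0$;
* $\Theta(\overline B_\rho(x_0))\le K\rho^{n-1}$ for some $K$ and all small $\rho$;
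* $u^\pm$ and $g_\infty(\cdot,\nu_u)$ are approximately continuous at $x_0$ with respect to $\mathcal H|_{J_u}$.

Fix such a point. Put $c=u^-(x_0)$ and $b=\frac12|u^+(x_0)-c|>0$. Fix $\gamma\in(0,1)$, take $\eta$ and $C_\gamma$ from Lemma 6, and fix $\delta\in(0,b)$.

For small $\rho$, construct $\hat u_k$ on $U=B_\rho(x_0)$ with $(t',t'')=(\eta/2,\eta)$. Apply Corollary 5 to $\hat u_k-c$. With (20) and Fatou's lemma this gives
$$\int_\delta^b\liminf_k\mathcal H\big(U\cap\partial^*\{|\hat u_k-c|>t\}\setminus J_{\hat u_k}\big)\frac{dt}t\le C'\rho^{n-1}\Big(1+\frac{\rho^{1-1/p}}\delta\Big).$$
The constant $C'$ depends on $\eta$ and $K$, but not on $\rho$ or $\delta$.

We can therefore choose $t\in(\delta,b)$ with $|\{|u-c|=t\}|=0$, and a subsequence, as follows. The sets $E_k=\{|\hat u_k-c|>t\}$ have finite perimeter in $U$, they converge to $E=\{|u-c|>t\}$, and
$$\lim_k\mathcal H(U\cap\partial^*E_k\setminus J_{\hat u_k})\le\Delta:=\frac{C'\rho^{n-1}}{\log(b/\delta)}\Big(1+\frac{\rho^{1-1/p}}\delta\Big).\tag{22}$$

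By (20), $v_k<\eta$ on $J_{\hat u_k}$. Hence $\limsup_k\tau_k\le\Delta$ in Lemma 6. Apply that lemma on a smaller concentric ball $U'$, and apply the lower bound in (S) to $(\tilde w_k,\tilde v_k)$. Letting $U'\uparrow U$, we obtain
$$\int_{U\cap\partial^*E}g_\infty(x,\nu_E)\,d\mathcal H\le(1+\gamma)\mu(\overline U)+C_\gamma\Delta.\tag{23}$$

Consider the set $\Sigma=\{x\in J_u:|u^--c|<\delta,\ |u^+-c|>b\}$. Up to an $\mathcal H$-null set, $\Sigma\cap U\subset\partial^*E$, and $\nu_E=\pm\nu_u$ there. The set $\Sigma$ does not depend on $\rho$ and has density one in $J_u$ at $x_0$. Divide (23) by $\omega_{n-1}\rho^{n-1}$ and let $\rho\to0$. Since $p>1$,
$$g_\infty(x_0,\nu_u(x_0))\le(1+\gamma)\ell(x_0)+\frac{C_\gamma C'}{\omega_{n-1}\log(b/\delta)}.$$
Let $\delta\to0$ and then $\gamma\to0$. This proves (21). ∎

## 6. Proof of Theorem 1: the upper bound

We construct the crack and the elastic corrector separately.

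### 6.1 The crack

Let $u\in SBV^p(A)\cap L^\infty$ be scalar- or vector-valued. Define $\kappa(u)$ as the infimum of $\limsup_kS_k(v_k,A)$ over all sequences $u_k\in W^{1,p}(A)$, $v_k\in W^{1,q}(A;[0,1])$ such that
$$\sup_k\|u_k\|_\infty<\infty,\qquad u_k\to u\text{ in measure},\qquad\int_A(\chi_{\{v_k>0\}}+\sigma_k)|\nabla u_k-\nabla u|^p\to0.\tag{24}$$

**Lemma 7.** $\kappa(u)\le\int_{J_u}g_\infty(x,\nu_u)\,d\mathcal H$.

*Proof.* **(a) Sums and products.** Both $\kappa(u+u')$ and, for scalar $u'$, $\kappa(uu')$ are at most $\kappa(u)+\kappa(u')$.

Use $u_k+u_k'$ or $u_ku_k'$, with the phase field $\min\{v_k,v_k'\}$. Its energy is at most $S_k(v_k,A)+S_k(v_k',A)$. Condition (24) follows from the product rule and dominated convergence.

**(b) A rough bound.** We have $\kappa(u)\le C\mathcal H(J_u)$.

Take $u_j$ and $\Sigma_j$ from (P), and let $d=\operatorname{dist}(\cdot,\Sigma_j)$. Put
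$$u_{j,k}=u_j\min\{1,(d/\varepsilon_k-1)^+\},\qquad v_{j,k}=\min\{1,(d/\varepsilon_k-2)^+\}.$$
We have $\limsup_k\varepsilon_k^{-1}|A\cap\{d<3\varepsilon_k\}|\le C\mathcal H(\Sigma_j\cap\overline A)$. Hence $\limsup_kS_k(v_{j,k},A)\le C\mathcal H(\Sigma_j\cap\overline A)$. Since $\sigma_k\varepsilon_k^{1-p}\to0$, condition (24) holds with limit $u_j$. A diagonal argument in $j$ proves (b).

**(c) One graph.** Let $E$ be the epigraph of a $C^1$ function, let $U\subset A$ be open, and let $\varphi\in C_c^1(U)$. Then
$$\kappa(\varphi\chi_E)\le\int_{U\cap\partial E}g_\infty(x,\nu_E)\,d\mathcal H=:\Pi.$$

Shrinking $U$, we may assume $U\in\mathcal A$. Let $(w_k,v_k)$ be a recovery sequence for $(\chi_E,1)$ in (S), and put $b_k=\int_Uv_k^2|\nabla w_k|^q$. Then $b_k+S_k(v_k,U)\to\Pi$. The lower bound in (S) for $(w_k/2,v_k)$ gives $\liminf_k(2^{-q}b_k+S_k(v_k,U))\ge\Pi$. Hence $b_k\to0$.

Fix $\gamma$, and take $\eta$ from Lemma 6. Then $\int_{\{v_k>\eta\}}|\nabla w_k|\to0$. The coarea formula gives sets $E_k=\{w_k>t_k\}$ of finite perimeter, with $t_k\in(\frac14,\frac34)$, such that $E_k\to E$ and $\tau_k\to0$. Apply Lemma 6 with $\operatorname{supp}\varphi\subset U'\Subset U$.

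To extend $\tilde v_k$ to $A$ we use De Giorgi's averaging. Take cut-off functions $\zeta_1,\dots,\zeta_M\in C_c^1(U';[0,1])$, equal to $1$ on $\operatorname{supp}\varphi$, whose transition regions $\{0<\zeta_i<1\}$ are disjoint. For large $k$, the energy of $1-\zeta_i(1-\tilde v_k)$ in the $i$-th region is at most $C$ times that of $\tilde v_k$. So for some $i=i(k)$, the function $\bar v_k=1-\zeta_i(1-\tilde v_k)$ satisfies
$$S_k(\bar v_k,A)\le(1+C/M)S_k(\tilde v_k,U').$$

The pair $(\varphi\tilde w_k,\bar v_k)$ satisfies (24). Indeed, $\varphi\nabla\tilde w_k=0$ on $\{\bar v_k>0\}$, and
$$\sigma_k\int_{U'}|\nabla\tilde w_k|^p\le C_\gamma^p\sigma_k\varepsilon_k^{-p}|\{\tilde v_k=0\}|=O(\sigma_k\varepsilon_k^{1-p})\to0.$$
Letting $M\to\infty$ and $\gamma\to0$ proves (c).

**(d) The general case.** Fix $\epsilon>0$. By rectifiability there are finitely many disjoint compact sets $K_i\subset J_u\cap\Gamma_i$ with $\mathcal H(J_u\setminus\bigcup_iK_i)<\epsilon$. Here each $\Gamma_i$ is, in suitable coordinates, an entire $C^1$ graph $\{x_n=\gamma_i(x')\}$ with $|\nabla\gamma_i|\le1$. Let $E_i$ be its epigraph, and let $\Phi_i(x)=(x',2\gamma_i(x')-x_n)$ be the reflection across it.

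Choose disjoint open neighbourhoods $U_i\subset A$ of the $K_i$ with $\sum_i\mathcal H(\Gamma_i\cap U_i\setminus K_i)<\epsilon$. Replacing $U_i$ by $U_i\cap\Phi_i(U_i)$, we may assume $\Phi_i(U_i)=U_i$. Take $\varphi_i\in C_c^1(U_i)$ equal to $1$ near $K_i$, and set
$$z_i=\varphi_i\,(2\chi_{E_i}-1)(u-u\circ\Phi_i),\qquad u_0=u-\sum_iz_i\,\varphi_i\chi_{E_i}.$$
These functions belong to $SBV^p\cap L^\infty$.

Both traces of $z_i$ on $\Gamma_i$ equal $\varphi_i(u^+-u^-)$, where $u^+$ is the trace from $E_i$. Thus $z_i$ does not jump on $\Gamma_i$, and $u_0$ does not jump on $K_i$. The $\Phi_i$ are uniformly bi-Lipschitz, so
$$\mathcal H(J_{u_0})+\sum_i\mathcal H(J_{z_i})\le C\epsilon.$$
By (a), (b), (c) and the boundedness of $g_\infty$,
$$\kappa(u)\le\kappa(u_0)+\sum_i\big(\kappa(z_i)+\kappa(\varphi_i\chi_{E_i})\big)\le\int_{J_u}g_\infty(x,\nu_u)\,d\mathcal H+C\epsilon.\qquad∎$$

### 6.2 The elastic corrector

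**Lemma 8.** For every $\Xi\in L^p(A;\mathbb M)$ there is a bounded sequence $z_k\in W_0^{1,p}(A;\mathbb R^m)$ with $z_k\to0$ in $L^p$ and
$$\limsup_k\int_Af_k(x,\Xi+\mathcal Ez_k)\le\int_Af_\infty(x,\Xi).$$

*Proof.* First let $\Xi$ be constant on each of finitely many disjoint open cubes, and zero elsewhere. Fix $\epsilon>0$. By (2), Lebesgue's differentiation theorem and Vitali's covering theorem, we can cover these cubes, up to measure $\epsilon$, by finitely many disjoint subcubes $Q_i$ of side less than $\epsilon$ such that
$$\limsup_k\mathbf m_k^b(\Xi|_{Q_i},Q_i)\le\int_{Q_i}(f_\infty(x,\Xi)+\epsilon)\,dx.$$
Let $z_k$ be an almost minimiser satisfying (5) in each $Q_i$, and zero elsewhere. Then $\|\nabla z_k\|_p\le C\|\Xi\|_p$, and Poincaré's inequality gives $\|z_k\|_p\le C\epsilon\|\Xi\|_p$. The energy inequality holds up to an error $O(\epsilon)$. A diagonal argument as $\epsilon\to0$ proves the lemma for such $\Xi$, with the same gradient bound.

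These fields are dense in $L^p$. The general case follows from the Lipschitz bounds on $f_k$ and $f_\infty$, Hölder's inequality, and another diagonal argument. ∎

### 6.3 Conclusion

Let $u\in SBV^p(A;\mathbb R^m)\cap L^\infty$. Take $(u_k,v_k)$ almost optimal for $\kappa(u)$, and take $z_k$ from Lemma 8 with $\Xi=\mathcal Eu$. Then $(u_k+z_k,v_k)\to(u,1)$ in measure. By (1), (24), $\psi\le\chi_{(0,1]}$ and Hölder's inequality,
$$F_k(u_k+z_k,v_k,A)\le\int_Af_k(x,\mathcal Eu+\mathcal Ez_k)+S_k(v_k,A)+o(1).$$
Lemmas 7 and 8 show that the Γ-upper limit at $(u,1)$ is at most $F(u,1,A)$.

For general $u\in X(A)$, take $u_j$ from (C). The normals agree up to sign $\mathcal H$-a.e. on $J_{u_j}\cap J_u$, and $g_\infty$ is bounded and even. Hence $\limsup_jF(u_j,1,A)\le F(u,1,A)$. Since the Γ-upper limit is lower semicontinuous, Theorem 1 follows. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Assume first that the $f_k$ satisfy (1).

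*Lower bound.* Let $u_k\to u$ in measure with bounded energies. The bulk inequality is (D). For the surface term, repeat Step 2 of §5 with $\hat u_k=u_k$. Now $\mu$ is the limit of the measures $h_k(x,\nu_{u_k})\mathcal H|_{J_{u_k}}$, and $\Theta$ is the limit of the total energy measures. The sets $E_k$ in (22) satisfy
$$\int_{U\cap\partial^*E_k}h_k(x,\nu_{E_k})\,d\mathcal H\le\int_{U\cap J_{u_k}}h_k(x,\nu_{u_k})\,d\mathcal H+\beta\,\mathcal H(U\cap\partial^*E_k\setminus J_{u_k}).$$
The Γ-convergence of the perimeters gives $\int_{U\cap\partial^*E}h_\infty\,d\mathcal H\le\mu(\overline U)+\beta\Delta$. This replaces (23), and the rest of the argument is unchanged.

*Upper bound.* Redefine $\kappa(u)$ as the infimum of $\limsup_k\int_{J_{u_k}}h_k\,d\mathcal H$ over uniformly bounded $u_k\in SBV^p$ with $u_k\to u$ in measure and $\nabla u_k\to\nabla u$ in $L^p$. In the proof of Lemma 7:

* (a) holds because the jump set of a sum or product lies in the union of the two jump sets;
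* (b) holds with the constant sequence;
* (c) holds with $u_k=\varphi\chi_{E_k}$, where $E_k$ is a recovery sequence for the perimeters.

Step (d), Lemma 8 and §6.3 then apply with $h_\infty$ in place of $g_\infty$.

*General $f_k$.* By [FPS, Theorems 2.1 and 2.4(i)], every subsequence has a further subsequence which Γ-converges, on all open $U\subset A$, to a functional
$$\int_Uf_\infty(x,e(u))\,dx+\int_{J_u\cap U}\hat h(x,[u],\nu_u)\,d\mathcal H.$$
The case already proved applies to the integrands $\alpha|\xi|^p$ and $\beta|\xi|^p$. So on every ball $U\subset A$ this limit lies between
$$\int_{J_u\cap U}h_\infty\,d\mathcal H\qquad\text{and}\qquad\int_{J_u\cap U}h_\infty\,d\mathcal H+\beta\int_U(1+|e(u)|^p)\,dx.$$
Differentiating with respect to $\mathcal H|_{J_u}$ gives $\hat h(x,[u],\nu_u)=h_\infty(x,\nu_u)$ for $\mathcal H$-a.e. $x\in J_u$. The limit therefore does not depend on the subsequence, and the whole sequence Γ-converges. ∎

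**Proof of Corollary 4.** Apply [BMZ, Theorem 8.4] with exponent $q$, together with the rescaling in the proof of [BMZ, Theorem 3.5]. Almost surely, (3) holds with $g_\infty$ independent of $x$, and $g_\infty$ is deterministic in the ergodic case.

The same theorem, with exponent $p$, shows that the normalised bulk minima on $Q_r(rx)$ converge almost surely as $r\to\infty$, for all $x$ and $\xi$. The limit is independent of $x$, and is deterministic in the ergodic case. In case (G) this applies to $f$ itself. In case (E) it applies to each $f(\omega,x,\xi^{\rm sym})+|\xi|^p/j$, and the conclusion passes to $f$ by (6).

Rescaling with $r=\rho/\delta_k$ gives (2). Theorem 1 concludes the proof. ∎
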